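\documentclass[runningheads]{llncs}
\usepackage{amsmath,amssymb,bm,booktabs}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pn}{\mathcal{N}}
\newcommand{\ini}{\mathsf{i}}
\newcommand{\fin}{\mathsf{f}}
\newcommand{\m}{\bm{m}}
\newcommand{\n}{\bm{n}}
\newcommand{\xx}{\bm{x}}
\newcommand{\pre}[1]{{}^{\bullet}#1}
\newcommand{\post}[1]{#1^{\bullet}}
\newcommand{\reach}{\to^{*}}
\newcommand{\creach}{\to^{*}_{\mathbb{Q}}}

\begin{document}

\title{A trichotomy for generalised and continuous soundness of workflow nets}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A trichotomy for soundness of workflow nets}
\institute{}
\maketitle

\begin{abstract}
Continuous soundness is a relaxation of generalised soundness of workflow nets. Blondin, Mazowiecki and Offtermatt proved that it is exact on free-choice nets, where it also coincides with $1$-soundness and structural soundness. We determine how far their theorem extends, for every class of nets obtained by allowing further shapes of conflict clusters. The relaxation is exact if and only if all allowed shapes are asymmetric-choice, or all are anchored. Generalised soundness is then coNP-complete, unless all shapes are free-choice. In every other case it is PSPACE-complete, even on continuously sound nets. We also extend the equivalence of all four notions, with a polynomial-time test, to anchored nets whose shared places lie on no cycle.
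\end{abstract}

\section{Introduction}

\emph{Workflow nets} are Petri nets that describe how the cases of a business process travel from an initial place $\ini$ to a final place $\fin$~\cite{Aal97}. Their basic correctness requirement is that work which has been started can always be finished, with nothing left behind.

\paragraph*{Soundness.}
A workflow net is \emph{$k$-sound} if this requirement holds when $k$ cases are started together. It is \emph{generalised sound} if it is $k$-sound for every $k$~\cite{HSV03}, and \emph{structurally sound} if it is $k$-sound for at least one $k$. Generalised soundness is PSPACE-complete, while $1$-soundness and structural soundness are EXPSPACE-complete~\cite{BMO22a}.

\paragraph*{The continuous relaxation.}
To get around this cost, Blondin, Mazowiecki and Offtermatt~\cite{BMO22b} introduced \emph{continuous soundness}, in which tokens may be split into fractions. They showed that it is coNP-complete and necessary for generalised soundness. Building on the equivalence of $1$-soundness and generalised soundness for \emph{free-choice} nets~\cite{PHJ04}, they proved that all four notions coincide on these nets.

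Free-choice nets do not let two different tasks compete for one resource. Beyond them, Barkaoui et al.\ gave structural criteria for soundness in several subclasses~\cite{BBS07,BB10}. Hofman, Mazowiecki and Offtermatt showed that generalised soundness is coNP-complete for \emph{terminating} nets~\cite{HMO23}, a behavioural restriction that excludes loops which can be repeated at will. For the classical class of \emph{asymmetric-choice} nets, soundness with one case was shown coNP-hard in~\cite{LSLD14}, and PSPACE-complete for safe nets in~\cite{Liu20}. We ask precisely which kinds of conflict keep the relaxation exact.

\paragraph*{Exactness.}
Call a place \emph{private} if all transitions that consume from it have the same preset, and \emph{shared} otherwise. A net is free-choice iff \emph{every} input place of every transition is private. We call it \emph{anchored} if \emph{some} input place of every transition is private. We prove the following.
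\begin{itemize}
\item On anchored nets, and on asymmetric-choice nets, continuous soundness equals generalised soundness, and structural soundness equals $1$-soundness (Theorem~\ref{thm:exact}). Neither termination nor boundedness is assumed.
\item On anchored nets in which no shared place lies on a cycle, all four notions coincide and are decidable in polynomial time (Theorem~\ref{thm:collapse}). The theorem of~\cite{BMO22b} is the case with no shared place at all.
\end{itemize}

\paragraph*{Classification.}
Our main result says that there is no third way to keep the relaxation exact by restricting conflicts. It is modelled on Schaefer's classification of satisfiability problems~\cite{Sch78}. Fix any set $\Gamma$ of cluster shapes, and consider the workflow nets whose clusters are free-choice or have a shape in $\Gamma$. Theorem~\ref{thm:main} shows that exactly three situations arise.

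\begin{center}
\small
\setlength{\tabcolsep}{5pt}
\begin{tabular}{lccc}
\toprule
 & all four & continuous $=$ & generalised\\
shapes in $\Gamma$ & coincide & generalised & soundness\\
\midrule
all free-choice & yes & yes & in P\\[3pt]
otherwise, all anchored & no & yes & coNP-complete\\
\quad or all asymmetric-choice & & & \\[3pt]
any other set & no & no & PSPACE-complete\\
\bottomrule
\end{tabular}
\end{center}

The first row was known. The last row includes sets in which each shape is anchored or asymmetric-choice, so the two good classes cannot be combined. It also shows that wherever continuous soundness fails to be exact, every other test in coNP fails too, unless $\mathrm{coNP}=\mathrm{PSPACE}$.

\paragraph*{Organization.}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:exact} proves the positive results. Section~\ref{sec:build} explains how to build nets from prescribed shapes, and Section~\ref{sec:lower} derives counterexamples and lower bounds. Section~\ref{sec:class} assembles the classification, and Section~\ref{sec:concl} concludes. Two simulation proofs are given in the appendix.

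\section{Preliminaries}\label{sec:prelim}

We write vectors as formal sums, such as $2p+q$, and identify a set with the sum of its elements. Paths in a graph may repeat vertices.

\subsection{Petri nets}

A \emph{Petri net} $\pn$ has finite sets $P$ of \emph{places} and $T$ of \emph{transitions}. A transition $t$ has a \emph{preset} $\pre t\subseteq P$ and a \emph{postset} $\post t\subseteq P$. We display it as $\pre t\to\post t$, and let $\Delta(t):=\post t-\pre t$. As in~\cite{BMO22b}, arcs carry no weights. The graph of $\pn$ has an arc $(p,t)$ if $p\in\pre t$, and an arc $(t,p)$ if $p\in\post t$. Let $\post p:=\{t\in T\mid p\in\pre t\}$.

A \emph{marking} is a vector $\m\in\N^P$. It \emph{marks} $p$ if $\m[p]>0$. It \emph{enables} $t$ if $\m\geq\pre t$, and firing $t$ then leads to $\m+\Delta(t)$. A \emph{run} is a sequence of firings, and $\m\reach\n$ means that some run leads from $\m$ to $\n$. Runs can be added, so $\m\reach\n$ implies $b\m\reach b\n$ for all $b\in\N$. A \emph{deadlock} is a marking that enables no transition. Since presets are sets, every multiple of a deadlock is a deadlock.

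In the continuous semantics, markings are nonnegative rational vectors. A step leads from $\m$ to $\m+\lambda\Delta(t)$, for a rational $\lambda\in(0,1]$ with $\m\geq\lambda\cdot\pre t$. We write $\creach$ for the resulting reachability relation. By~\cite[Lemma~1]{BMO22b},
\begin{equation}\label{eq:scale}
\m\creach\n\quad\text{iff}\quad b\m\reach b\n\ \text{ for some integer } b\geq1.
\end{equation}

\subsection{Workflow nets}

A \emph{workflow net} is a Petri net with a place $\ini$ without incoming arcs and a place $\fin\neq\ini$ without outgoing arcs, such that every node lies on a path from $\ini$ to $\fin$. In particular, presets and postsets are nonempty. For $k\geq1$, the net is
\begin{itemize}
\item \emph{$k$-sound} if $k\ini\reach\m$ implies $\m\reach k\fin$;
\item \emph{$k$-sound up to scaling} if $k\ini\reach\m$ implies $b\m\reach bk\fin$ for some $b\geq1$.
\end{itemize}
It is \emph{generalised sound} if it is $k$-sound for all $k\geq1$, and \emph{structurally sound} if it is $k$-sound for some $k\geq 1$. It is \emph{continuously sound} if $\ini\creach\m$ implies $\m\creach\fin$.

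\begin{lemma}\label{lem:scaling}
A workflow net is continuously sound iff it is $k$-sound up to scaling for all $k\geq1$. If it is structurally sound, then it is $1$-sound up to scaling.
\end{lemma}

\begin{proof}
By~\eqref{eq:scale}, the markings continuously reachable from $\ini$ are the vectors $\m/k$ with $k\ini\reach\m$. Again by~\eqref{eq:scale}, $\m/k\creach\fin$ holds iff $b\m\reach bk\fin$ for some $b\geq1$. This proves the first claim. If the net is $k$-sound and $\ini\reach\m$, then $k\ini\reach k\m$, and hence $k\m\reach k\fin$. \qed
\end{proof}

\subsection{Clusters and shapes}

Keep only the arcs from places to transitions. The connected components of the resulting graph are the \emph{clusters} of the net. A \emph{shape} is a cluster up to renaming of its places and transitions.

A place $p$ is \emph{private} if all transitions of $\post p$ have the same preset, and \emph{shared} otherwise. A net, or a shape, is
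\begin{itemize}
\item \emph{free-choice} if all its places are private;
\item \emph{anchored} if every preset contains a private place;
\item \emph{asymmetric-choice} if $\post p\cap\post q\neq\emptyset$ implies $\post p\subseteq\post q$ or $\post q\subseteq\post p$, for all places $p,q$.
\end{itemize}
A net has one of these properties iff all its clusters have it. For workflow nets, the first property implies the other two. Given a set $\Gamma$ of shapes, a \emph{$\Gamma$-net} is a workflow net in which every cluster is free-choice or has its shape in $\Gamma$. In complexity statements, $\Gamma$ is fixed and the input is promised to be a $\Gamma$-net.

\begin{example}\label{ex:shapes}
We describe shapes by listing their presets. The shape $\{p\},\{p,x\}$ is asymmetric-choice and not anchored. The shape $\{p,x\},\{q,y\},\{p,q,z\}$ is anchored and not asymmetric-choice. The shape $\{p,x\},\{p,y\}$ has both properties without being free-choice. The shape $\{p,q\},\{q,r\},\{p,r\}$ has neither.\hfill$\lhd$
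\end{example}

\section{Exactness of the continuous relaxation}\label{sec:exact}

In view of Lemma~\ref{lem:scaling}, our task is to remove the scaling factor. The two classes need different arguments.

\subsection{Asymmetric-choice nets}

As in~\cite{BMO22b}, we first move to a marking whose future possibilities no longer shrink. We then use the classical argument which shows that place-liveness implies liveness in asymmetric-choice nets (see~\cite[Chap.~10]{DE95}).

\begin{lemma}\label{lem:ac}
If an asymmetric-choice workflow net is $k$-sound up to scaling, then it is $k$-sound.
\end{lemma}

\begin{proof}
Let $k\ini\reach\m$. Write $M(\n)$ for the set of places marked by some marking reachable from $\n$. This set can only shrink along a run. So $\m$ reaches some $\n$ such that $M(\n')=M(\n)$ whenever $\n\reach\n'$. Let $U:=\{t\in T\mid\pre t\subseteq M(\n)\}$.

We claim that every $t\in U$ can be enabled from every marking reachable from $\n$. Enumerate $\pre t=\{p_1,\dots,p_d\}$ so that $\post{p_1}\subseteq\dots\subseteq\post{p_d}$. Suppose that $p_1,\dots,p_j$ are marked, where $0\leq j<d$, and take a shortest run after which $p_{j+1}$ is marked. This run uses no transition of $\post{p_{j+1}}$, so it consumes nothing from $p_1,\dots,p_j$. The claim follows by induction.

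The claim has two consequences. First, $\post t\subseteq M(\n)$ for all $t\in U$, so runs from multiples of $\n$ only use transitions of $U$. Second, no $t\in U$ produces a token in $\fin$. Otherwise we could put more than $k$ tokens in $\fin$, which contradicts $k$-soundness up to scaling.

Now take a run from $b\n$ to $bk\fin$ with $b\geq 1$. If it were nonempty, its last transition would produce a token in $\fin$. So it is empty, and $\n=k\fin$. \qed
\end{proof}

\subsection{Anchored nets}

In an anchored net, all choices can be resolved in advance so as to force termination. This adapts the allocations of free-choice theory~\cite{DE95}. Distinguished input places are also used in~\cite{BCK05}, to relate liveness to deadlock-freedom.

Fix an anchored workflow net. In each set that occurs as a preset, choose one private place, and call it an \emph{anchor}. Since anchors are private, every preset contains exactly one anchor.

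We declare anchors \emph{resolved} one at a time. While there are an unresolved anchor $p$ and a transition $t\in\post p$ such that all anchors in $\post t$ are resolved, we resolve $p$ and set $\tau(p):=t$. Let $\Theta$ be the final set of transitions $\tau(p)$. Following the order of resolution, define a linear map $\xx\colon\Z^P\to\Z^T$ by
\[
\xx(p):=\begin{cases}\tau(p)+\xx(\post{\tau(p)})&\text{if $p$ is a resolved anchor,}\\ \bm 0&\text{otherwise.}\end{cases}
\]
Informally, $\xx(\m)$ counts the firings needed to empty the anchors of $\m$.

\begin{lemma}\label{lem:theta}
The following hold for every marking $\m$.
\begin{enumerate}
\item We have $\xx(\Delta(t))=-t$ for all $t\in\Theta$.
\item If a positive multiple of $\m$ reaches a multiple of $\fin$, then all anchors marked by $\m$ are resolved.
\item If all anchors marked by $\m$ are resolved, then $\m$ reaches a deadlock by a run over $\Theta$.
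\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $t=\tau(p)$, then $p$ is the only anchor in $\pre t$. So $\xx(\pre t)=\xx(p)=t+\xx(\post t)$.

(2) A transition that consumes from an unresolved anchor also produces in an unresolved anchor. So these places, once marked, are never all empty. It remains to note that $\fin$ is not an anchor.

(3) Fire transitions of $\Theta$ for as long as possible. This stops by~(1), as $\xx$ is nonnegative on markings. No unresolved anchor gets marked on the way. Suppose that the last marking enables a transition $t$. The anchor $p\in\pre t$ is marked, and hence resolved. Since $p$ is private, $\tau(p)$ is enabled as well, which is a contradiction. \qed
\end{proof}

\begin{theorem}\label{thm:exact}
Let $\pn$ be a workflow net that is anchored or asymmetric-choice. Then $\pn$ is generalised sound iff it is continuously sound, and $\pn$ is $1$-sound iff it is structurally sound.
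\end{theorem}

\begin{proof}
By Lemma~\ref{lem:scaling}, it suffices to show that $k$-soundness up to scaling implies $k$-soundness. For asymmetric-choice nets, this is Lemma~\ref{lem:ac}. So let $\pn$ be anchored and $k$-sound up to scaling, and let $k\ini\reach\m$. By items (2) and (3) of Lemma~\ref{lem:theta}, $\m$ reaches a deadlock $\n$. We have $b\n\reach bk\fin$ for some $b\geq1$. As $b\n$ is a deadlock, $\n=k\fin$. \qed
\end{proof}

\subsection{Equivalence of all four notions}

The two pairs of notions in Theorem~\ref{thm:exact} merge if shared places stay off cycles. This covers all free-choice nets and all acyclic anchored nets.

\begin{theorem}\label{thm:collapse}
Let $\pn$ be an anchored workflow net in which no shared place lies on a cycle. Then $1$-soundness, generalised soundness, structural soundness and continuous soundness of $\pn$ are equivalent. They can be decided in polynomial time.
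\end{theorem}

\begin{proof}
Let $P_0$ be the least set of places that contains $\ini$ and such that $\pre t\subseteq P_0$ implies $\post t\subseteq P_0$. Let $T_0:=\{t\mid\pre t\subseteq P_0\}$. Runs from multiples of $\ini$ stay within $P_0$ and $T_0$. Define the linear map
\[
V(\m):=\m+\sum_{t\in T}\xx(\m)[t]\cdot\Delta(t).
\]
We have $V(\fin)=\fin$. By Lemma~\ref{lem:theta}(1), we also have $V(\Delta(t))=\bm0$ for all $t\in\Theta$. Consider these conditions:
\begin{itemize}
\item[(a)] every anchor $p\in P_0$ is resolved, and $\tau(p)\in T_0$;
\item[(b)] $V(\ini)=\fin$, and $V(\Delta(t))=\bm 0$ for all $t\in T_0$;
\item[(c)] no cycle has all its transitions in $\Theta\cap T_0$.
\end{itemize}
They can be checked in polynomial time, since the entries of each $\xx(p)$ are at most $2^{|P|}$. By Theorem~\ref{thm:exact}, it remains to prove two implications.

\smallskip\noindent\emph{$1$-soundness implies (a)--(c).}
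Suppose that a run from $\ini$ marks an anchor $p$. The token must be consumed on the way to $\fin$. As $p$ is private, every transition of $\post p$ can therefore be fired in some run from $\ini$. By induction on the definition of $P_0$, every place of $P_0$ can be marked from $\ini$, and every transition of $T_0$ can be fired in some run from $\ini$. Together with Lemma~\ref{lem:theta}(2), this gives~(a).

Let $\ini\reach\m$. By Lemma~\ref{lem:theta}(3), a run over $\Theta$ leads from $\m$ to a deadlock, which must be $\fin$. Hence $V(\m)=\fin$. Applying this to $\ini$, and to the markings before and after a firing of $t\in T_0$, gives~(b).

Suppose that a cycle violates~(c), and let $Q\subseteq P_0\setminus\{\fin\}$ be its set of places. These places are private by assumption. Distinct transitions of $\Theta$ have distinct presets. So the only transition of $\Theta$ that consumes from $q\in Q$ is the successor of $q$ on the cycle, and this transition produces in $Q$. Thus no run over $\Theta$ empties $Q$. Yet some marking reachable from $\ini$ marks $Q$, and it reaches $\fin$ by a run over $\Theta$. This is a contradiction.

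\smallskip\noindent\emph{(a)--(c) imply generalised soundness.}
Let $k\ini\reach\m$. By~(a) and Lemma~\ref{lem:theta}(3), $\m$ reaches a deadlock $\n$. By~(b),
\begin{equation}\label{eq:V}
\n+\sum_{t\in T}\xx(\n)[t]\cdot\Delta(t)=V(\n)=k\fin.
\end{equation}
By~(a), the support $U$ of $\xx(\n)$ is contained in $\Theta\cap T_0$. Suppose that $U\neq\emptyset$. By~(c), there is $t\in U$ such that no transition of $U$ produces in $\pre t$. Then~\eqref{eq:V} yields $\n[p]\geq\xx(\n)[t]\geq1$ for all $p\in\pre t$. So $\n$ enables $t$, which is impossible. Hence $U=\emptyset$ and $\n=k\fin$. \qed
\end{proof}

Neither assumption can be dropped. Proposition~\ref{prop:sep} below uses an anchored net that is $1$-sound but not $2$-sound, and an acyclic net with this behaviour appears in~\cite[Fig.~1]{BMO22a}.

\section{Building nets from given shapes}\label{sec:build}

The negative results must hold for shapes that we do not choose. In this section, we extract standard building blocks from an arbitrary shape.

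Two workflow nets are \emph{equivalent} if, for every $k$, they agree on $k$-soundness and on $k$-soundness up to scaling. By Lemma~\ref{lem:scaling}, they then agree on all four notions. In intermediate constructions we allow postsets to be multisets, written in unary. A \emph{fragment} of a shape consists of some of its transitions together with their full presets.

\begin{lemma}\label{lem:pad}
Let $\pn$ be a workflow net with multiset postsets. Suppose that its arcs from places to transitions form a disjoint union of free-choice clusters and copies of fragments of shapes from $\Gamma$. Then $\pn$ is equivalent to a $\Gamma$-net. For a fixed finite set of fragments, this net can be built in polynomial time.
\end{lemma}

The proof, given in the appendix, completes each fragment with transitions that have no effect.

A \emph{star} is a cluster that avoids $\ini$ and has a place $c$, its \emph{centre}, such that every preset is either $c$ or $c+x$ with $|\post x|=1$. In the latter case, the transition is \emph{guarded} by $x$. A star is \emph{pure} if all its transitions are guarded.

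A \emph{cover} in a shape is a tuple of transitions $(t;t_1,\dots,t_r)$ whose presets $D:=\pre t$ and $A_j:=\pre{t_j}$ satisfy
\[
D\subseteq A_1\cup\dots\cup A_r\quad\text{and}\quad A_j\neq D\text{ for all }j,
\]
and from which no $t_j$ can be omitted. By minimality, each $D\cap A_j$ contains a place $p_j$ that lies in no other $A_l$. Every shape that is not anchored has a cover, since it has a transition $t$ whose input places are all shared.

A cover is \emph{open} if each $A_j$ contains a place $q_j$ that lies neither in $D$ nor in any other $A_l$. Otherwise it is \emph{closed}, and we number its transitions so that
\begin{equation}\label{eq:closed}
A_1\subseteq D\cup A_2\cup\dots\cup A_r.
\end{equation}
A closed cover has $r\geq2$, since $r=1$ would give $A_1=D$.

\begin{lemma}\label{lem:star}
Fix a shape $H$. In each of the following cases, the stars in question of a workflow net can be replaced by free-choice clusters and copies of one fragment of $H$, in polynomial time and preserving equivalence:
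\begin{enumerate}
\item arbitrary stars, if $H$ has an open cover;
\item pure stars, if $H$ is not free-choice.
\end{enumerate}
\end{lemma}

The first case is a form of busy waiting. The centre repeatedly offers the tokens $D$, and takes them back through $t$. The guard supplies the tokens that are missing to fire all of $t_1,\dots,t_r$ instead. The full proof is in the appendix.

\section{Counterexamples and lower bounds}\label{sec:lower}

\subsection{Beyond free-choice shapes}

Suppose that $\Gamma$ contains a shape that is not free-choice. By Lemmas~\ref{lem:pad} and~\ref{lem:star}(2), we may build our nets from free-choice clusters and pure stars.

\begin{proposition}\label{prop:sep}
Some $\Gamma$-net is $1$-sound, but neither $2$-sound nor continuously sound.
\end{proposition}

\begin{proof}
The following net has two pure stars, with centres $r_1$ and $r_2$:
\begin{align*}
\ini&\to p_1+q_1+r_1, & p_1+r_1&\to r_2, & q_1+r_2&\to\fin,\\
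\ini&\to p_2+q_2+r_2, & p_2+r_2&\to r_1, & q_2+r_1&\to\fin.
\end{align*}
The maximal runs from $\ini$ are the two rows, and both end in $\fin$. From $2\ini$, firing the first column and then the third leads to the deadlock $p_1+p_2+2\fin$. \qed
\end{proof}

The next reduction, like the one in~\cite{BMO22b}, starts from the tautology problem and lets each case choose an assignment. Here it has to work with pure stars only.

\begin{proposition}\label{prop:conp}
Generalised soundness and continuous soundness are coNP-hard for $\Gamma$-nets.
\end{proposition}

\begin{proof}
Let $\varphi=C_1\lor\dots\lor C_d$ be a formula in disjunctive normal form with nonempty terms. By adding the terms $x\land\neg x$, we may assume that every literal occurs.

\emph{Definition.}
There is a place $a_{\ell,j}$ for each literal $\ell$ of each term $C_j$. Let $O_\ell:=\sum_{j:\ell\in C_j}a_{\ell,j}$ and $w_d:=\fin$. For each variable $x$ and each $\ell\in\{x,\neg x\}$, the transitions are
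\begin{align*}
\ini&\to w_0+\textstyle\sum_x v_x, & \textstyle\sum_{\ell\in C_j}a_{\ell,j}&\to\mathit{ok}\quad(1\leq j\leq d),\\
v_x&\to O_\ell+u_{\neg\ell}, & \mathit{ok}+w_0&\to w_1+\textstyle\sum_x g_x,\\
g_x+u_\ell&\to O_\ell, & \mathit{ok}+w_j&\to w_{j+1}\quad(1\leq j<d).
\end{align*}
Thus a case chooses an assignment, and it obtains the opposite literals once a term has been satisfied. The only shared places are $\mathit{ok}$ and the $g_x$, which are centres of pure stars.

\emph{Correctness.}
If $\varphi$ is not a tautology, then choosing a falsifying assignment leads from $\ini$ to a deadlock other than $\fin$. So the net is neither generalised sound nor continuously sound.

Let $\varphi$ be a tautology. From $k\ini$, each $O_\ell$ is produced at most $k$ times, and each transition fires at most $k$ times. So it suffices to show that a run ending in a deadlock $\m$ has $\m=k\fin$. Let $\alpha\leq k$ be the number of tokens consumed from $w_0$ in this run, and let $n_\ell$ be the number of times $O_\ell$ was produced.

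For each variable $x$, all $k$ choices have been made. So $u_x$ and $u_{\neg x}$ received $k$ tokens in total, and all $\alpha$ tokens of $g_x$ were consumed. Hence $n_x+n_{\neg x}=k+\alpha$. Moreover $n_\ell\geq\alpha$, because each token consumed from $u_x$ or $u_{\neg x}$ accounts for one production of $O_x$ and one of $O_{\neg x}$. Finally, the transition of $C_j$ has fired exactly $\min_{\ell\in C_j}n_\ell$ times.

Suppose that $\alpha<k$. Then each variable has a literal with $n_\ell>\alpha$. Since $\varphi$ is a tautology, some term consists of such literals. So $\mathit{ok}$ received more than $d\alpha$ tokens, and lost at most $d\alpha$. Both $\mathit{ok}$ and $w_0$ are then marked, which is impossible in a deadlock.

Thus $\alpha=k$, and $n_\ell=k$ for all $\ell$. Only $\mathit{ok}$ and the $w_j$ can be marked, and $\m[\mathit{ok}]=\sum_{j}(d-j)\,\m[w_j]$. As $\m$ is a deadlock, both sides are zero. So $\m=k\fin$. \qed
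\end{proof}

\subsection{Beyond anchored and asymmetric-choice shapes}

We reduce from the \emph{pebbling problem}. An instance consists of a directed acyclic graph with $n$ vertices, a target vertex $\sigma$, and a number $K$ with $1\leq K\leq n$. A move removes a pebble, or puts a pebble on an empty vertex whose predecessors all carry pebbles. The instance is \emph{positive} if $\sigma$ can be pebbled, starting from the empty graph, with at most $K$ pebbles present at any time. This problem is PSPACE-complete~\cite{GLT80} (see also~\cite{CLNV15}). Note that $n$ pebbles always suffice.

\begin{proposition}\label{prop:pspace}
Suppose that $\Gamma$ contains a shape that is not anchored, and a shape (possibly the same) that is not asymmetric-choice. From a pebbling instance, one can build in polynomial time a continuously sound $\Gamma$-net that is generalised sound if the instance is positive, and not $1$-sound otherwise.
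\end{proposition}

\begin{proof}
Some shape of $\Gamma$ has a cover. We fix one such cover and select transitions $t,t_1,\dots,t_r$ as follows.
\begin{itemize}
\item \emph{Open case.} If the cover is open, then we may use arbitrary stars, by Lemma~\ref{lem:star}(1). In a shape that is not asymmetric-choice, take places $p_1,p_2$ and transitions $t\in\post{p_1}\cap\post{p_2}$, $t_1\in\post{p_1}\setminus\post{p_2}$ and $t_2\in\post{p_2}\setminus\post{p_1}$. Let $r:=2$.
\item \emph{Closed case.} If the cover is closed, then we take its transitions. We may use pure stars, by Lemma~\ref{lem:star}(2).
\end{itemize}
Write $D:=\pre t$ and $A_j:=\pre{t_j}$. In both cases $r\geq2$, and there are places $p_j\in D\cap A_j$ that lie in no other $A_l$. Let
\[
B:=A_2+\dots+A_r\quad\text{and}\quad Z:=D\setminus(A_1\cup\dots\cup A_r).
\]
In the closed case, $Z=\emptyset$.

\smallskip\noindent\emph{Gates.}
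A \emph{gate} has two \emph{argument} places $a,b$, a \emph{result} place $c$, and a \emph{lock} $L\in\{p_1,\ p_1+p_2\}$. It consists of a fresh copy of the fragment on $t,t_1,\dots,t_r$, fresh places $o_2,\dots,o_r,z_c$, and the transitions
\begin{align*}
&a\to A_1, && t_1\colon A_1\to a,\\
&b\to B, && t_j\colon A_j\to o_j\ \ (j\geq2), && o_2+\dots+o_r\to b,\\
&z_c\to Z, && t\colon D\to D-Z-L+c, && c\to L+z_c.
\end{align*}
We call the two transitions of the last column the \emph{join} and the \emph{release}. A \emph{ticket} for $c$ is a token in $z_c$, or a token in each place of $Z$. If $Z=\emptyset$, we delete the place $z_c$ and the transition $z_c\to Z$, and all mentions of tickets below are to be ignored.

Given $a+b$ and a ticket, the gate can produce $A_1+B+Z$ and fire $t$, which marks $c$. If $L=p_1$, it can then return $b$ at once, through $t_2,\dots,t_r$ and the join. After the release it can return all the arguments it still holds, and the ticket is in $z_c$.

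\smallskip\noindent\emph{The pebbling part.}
There is a place $s$ for unused pebbles, and a place for each vertex. A vertex $v$ without predecessors has transitions $s\to v$ and $v\to s$. For a vertex $v$ with predecessors $u_1,\dots,u_d$, let $v^1:=u_1$ and add fresh places $v^2,\dots,v^d$. We add
\begin{itemize}
\item for $2\leq l\leq d$, a gate with arguments $v^{l-1},u_l$, result $v^l$ and lock $p_1+p_2$;
\item a gate with arguments $s,v^d$, result $v$ and lock $p_1$.
\end{itemize}
We order the gates so that each comes after the gates that produce its arguments.

To put a pebble on $v$, we mark $v^2,\dots,v^d,v$ in turn, and then release $v^d,\dots,v^2$. To remove it, we release $v$. This shows the following.
\begin{itemize}
\item[(P1)] With $K'$ tokens in $s$ and a ticket for each gate, the net can replay any pebbling that uses at most $K'$ pebbles.
\item[(P2)] With $n$ tokens in $s$, and tickets for the gate of $c$ and all earlier gates, the net can mark $c$ and then undo all these steps. The only effect is that the tickets used, including that of $c$, end up in their places $z$.
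\end{itemize}

\smallskip\noindent\emph{The control part.}
A case ends by traversing a chain of transitions
\[
e_j+y_j\to e_{j+1}\quad(1\leq j\leq\ell),\qquad\text{where } e_{\ell+1}:=\fin.
\]
In the open case, $y_1,\dots,y_\ell$ lists the places $z_c$ from the last gate to the first, followed by $K+n$ copies of $s$. We add
\[
\ini\to e_0+Ks+\textstyle\sum_c z_c,\qquad e_0+\sigma\to e_1+\sigma+ns.
\]
In the closed case, $y_1,\dots,y_\ell$ consists of a fresh place $o$, followed by $K$ copies of a fresh place $s'$. We add
\[
\ini\to e_0+Ks',\qquad e_0\to e',\qquad e'+s'\to e_0+s,\qquad s\to s'.
\]
So a token in $e_0$ can move any number of pebbles from $s'$ to $s$. In this case we also add one more copy of the fragment, called the \emph{exit}, with fresh places $w,o_2,\dots,o_r$:
\begin{align*}
&e_0\to A_1, && t_1\colon A_1\to e_0,\\
&\sigma\to B+w, && t_j\colon A_j\to o_j\ \ (j\geq2), && o_2+\dots+o_r\to o,\\
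&w+o\to\sigma, && t\colon D\to D-A_1+B+e_1.
\end{align*}
The last postset is nonnegative by~\eqref{eq:closed}.

The result is a workflow net. Indeed, every node is on a path from $\ini$, every node of the pebbling part has a path to $s$, and $s$ and the control nodes have paths to $\fin$. Apart from the copies of the fragment, the only clusters that may fail to be free-choice are stars. In the open case, their centres are $s$, $\sigma$ and the $z_c$. In the closed case, their centres are $s'$ and $o$, and they are pure. By Lemmas~\ref{lem:pad} and~\ref{lem:star}, it suffices to analyse this net.

\smallskip\noindent\emph{Invariants.}
Consider a run from $k\ini$ to $\m$, and let $\#$ count firings in this run. For a vertex $v$ without predecessors, let $h_v:=\#(s\to v)-\#(v\to s)$. For the gate with result $c$, let
\begin{align*}
h_c&:=\#t-\#\text{release}, & \lambda_1&:=\#(a\to A_1)-\#t_1,\\
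\beta&:=\#(b\to B)-\#\text{join}, & \lambda_j&:=\#(b\to B)-\#t_j\quad(j\geq2).
\end{align*}
We say that the gate has \emph{borrowed} $\lambda_1$ tokens from $a$, and $\beta$ tokens from $b$. Likewise, the exit has borrowed $\m[w]$ tokens from $\sigma$.

On the places $A_1\cup\dots\cup A_r$ of the gate, $\m$ equals $\sum_j\lambda_jA_j-h_cL$. Hence
\begin{equation}\label{eq:gate}
\lambda_j=\m[p_j]+h_c\cdot L[p_j]\ \ (j\geq 1),\qquad \beta=\lambda_j+\m[o_j]\ \ (j\geq2).
\end{equation}
Moreover, every vertex or result $c$ satisfies
\begin{equation}\label{eq:borrow}
h_c=\m[c]+(\text{number of tokens borrowed from }c).
\end{equation}
By induction from the last gate to the first, all these quantities are nonnegative.

\smallskip\noindent\emph{Negative instances.}
Suppose that the net is $1$-sound. Then some run from $\ini$ marks $e_1$, and this cannot happen before $\sigma$ has been marked. In the closed case, this is because the first firing of $t$ in the exit needs a token in $p_2$.

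Consider the run up to the first marking of $\sigma$, and regard a vertex $v$ as pebbled when $h_v>0$. Only $K$ pebbles have been created, and by~\eqref{eq:gate} the gate of $v$ has borrowed at least $h_v$ of them. So at most $K$ vertices are pebbled at any time.

When the gate of $v$ fires $t$, its place $p_2$ is marked. By~\eqref{eq:gate} and~\eqref{eq:borrow}, this implies $h_{v^d}>0$. By the same equations, for $l\geq2$, $h_{v^l}>0$ implies $h_{v^{l-1}}>0$ and $h_{u_l}>0$. So all predecessors of $v$ are pebbled. Thus the run describes a legal pebbling of $\sigma$, and the instance is positive.

\smallskip\noindent\emph{Tidy markings.}
Let $R_0$ be the postset of the transition that consumes from $\ini$. For $1\leq j\leq\ell+1$, let $R_j:=e_j+y_j+\dots+y_\ell$. A marking is \emph{tidy} if it is a sum of markings among $R_0,\dots,R_{\ell+1}$, except that some tickets may lie in $Z$ instead of $z_c$.

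We claim that every $\m$ reachable from $k\ini$ reaches a tidy marking with $k$ summands. We first empty $\ini$, and then proceed in three steps.
\begin{enumerate}
\item In the closed case, the copy of the fragment in the exit holds $\sum_j\m[p_j]A_j$, since each transition changes it by an integer combination of the $A_j$. Moreover,
\[
\m[p_j]+\m[o_j]+\m[o]=\m[w]+\m[e_1]\qquad(j\geq2).
\]
So we can empty this copy by firing the $t_j$, then empty the $o_j$, and then empty $w$. This leaves as many tokens in $o$ as in $e_1$.

\item We treat the gates from last to first. When we arrive at the gate of $c$, nothing is borrowed from $c$, so $c$ holds $h_c$ tokens by~\eqref{eq:borrow}. We release them all. The gate now holds $\sum_j\lambda_jA_j$, so we can fire each $t_j$ exactly $\lambda_j$ times, and then the join $\beta$ times. The gate has then returned all it borrowed, and contains only tickets. After the first gate, we fire the transitions $v\to s$ for as long as possible.

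\item In the closed case, we move all pebbles to $s'$. There are at least $K\geq1$ of them for each token in $e'$. So we can return these tokens to $e_0$, and empty $s$ again.
\end{enumerate}
The pebbling part has now given back every pebble and ticket that it took. Each of the $k$ control tokens lies in some $e_j$. What it has created, minus what it has consumed on its way there, is exactly the rest of $R_j$. This proves the claim.

Next, each summand $R_j$ with $j\geq1$ reaches $\fin$ on its own, by following the chain. The only possible obstacle is that $y_j=z_c$ while the ticket of $c$ lies in $Z$. But then the summand contains $K+n$ tokens in $s$, and tickets for the gate of $c$ and all earlier gates. So (P2) moves the ticket to $z_c$.

\smallskip\noindent\emph{Soundness.}
Let $b:=1$ if the instance is positive, and $b:=n$ otherwise. We show that $k\ini\reach\m$ implies $b\m\reach bk\fin$. This gives generalised soundness for positive instances and, by Lemma~\ref{lem:scaling}, continuous soundness for all instances.

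By the claim, we may assume that $\m$ is tidy. If $\m$ marks $e_0$, then $b\m$ contains at least $bK$ pebbles and a ticket for each gate. By (P1), we can mark $\sigma$. We then move all tokens from $e_0$ to $e_1$. In the open case, this is immediate. In the closed case, we fire $\sigma\to B+w$ once, and then $e_0\to A_1$ and $t$ for each token. This is possible since $D\leq A_1+B$. Tidying again yields $bk$ summands, none of which is $R_0$. Each of them reaches $\fin$. \qed
\end{proof}

\section{Classification}\label{sec:class}

We can now prove the main result.

\begin{theorem}\label{thm:main}
Let $\Gamma$ be any set of shapes.
\begin{enumerate}
\item Suppose that all shapes of $\Gamma$ are free-choice. Then $1$-soundness, generalised soundness, structural soundness and continuous soundness coincide on $\Gamma$-nets, and are decidable in polynomial time.
\item Suppose that not all shapes of $\Gamma$ are free-choice, but that all are anchored or all are asymmetric-choice. Then generalised and continuous soundness coincide on $\Gamma$-nets, and are coNP-complete. Structural soundness and $1$-soundness coincide as well, and are strictly weaker.
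\item In every other case, some continuously sound $\Gamma$-net is not $1$-sound. Generalised soundness is PSPACE-complete for $\Gamma$-nets, even for continuously sound ones.
\end{enumerate}
In particular, continuous soundness is equivalent to generalised soundness on $\Gamma$-nets iff all shapes of $\Gamma$ are anchored or all are asymmetric-choice.
\end{theorem}

\begin{proof}
(1) This is the known case~\cite{Aal97,PHJ04,BMO22b}. It also follows from Theorem~\ref{thm:collapse}.

(2) The equivalences are given by Theorem~\ref{thm:exact}, and strictness by Proposition~\ref{prop:sep}. Continuous soundness of arbitrary workflow nets is in coNP~\cite[Theorem~2]{BMO22b}, and hardness is Proposition~\ref{prop:conp}.

(3) Generalised soundness of arbitrary workflow nets is in PSPACE~\cite{BMO22a}, and hardness follows from Proposition~\ref{prop:pspace}. Applying this proposition to a negative instance, such as a single edge into $\sigma$ with $K=1$, gives a continuously sound $\Gamma$-net that is not $1$-sound. \qed
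\end{proof}

\begin{example}
Consider the first two shapes of Example~\ref{ex:shapes}. If either one is allowed alone, then the relaxation is exact. If both are allowed, then it is not, and generalised soundness is as hard as for arbitrary workflow nets.\hfill$\lhd$
\end{example}

\section{Conclusion}\label{sec:concl}

We have identified the sets of cluster shapes for which continuous soundness decides generalised soundness, and determined the complexity of generalised soundness for every such choice of shapes, exact or not. In particular, the semi-procedure of~\cite{BMO22b} is, without any change, a decision procedure for anchored nets and for asymmetric-choice nets. Both conditions can be read off the arcs in polynomial time.

One comparison is not settled by Theorem~\ref{thm:main}. In its third case, structural soundness can differ from $1$-soundness, as the net $\pn_{\text{right}}$ of~\cite[Fig.~1]{BMO22b} shows. We do not know whether this happens for every $\Gamma$ of that case.

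\appendix
\section{Appendix}

\subsection{Missing proofs of Section~\ref{sec:build}}

Both proofs rely on the following criterion.

\begin{lemma}\label{lem:impl}
Let $\pn$ and $\pn'$ be workflow nets. Let $\iota$ be an injective additive map from markings of $\pn$ to markings of $\pn'$, with $\iota(\ini)=\ini$ and $\iota(\fin)=\fin$. Suppose that
\begin{itemize}
\item[(S1)] $\m\reach\n$ implies $\iota(\m)\reach\iota(\n)$;
\item[(S2)] $\iota(\m)\reach\m'$ implies that $\m\reach\n$ and $\m'\reach\iota(\n)$ for some $\n$.
\end{itemize}
Then $\pn$ and $\pn'$ are equivalent.
\end{lemma}

\begin{proof}
For all $\m$ and $\ell$, we have $\m\reach\ell\fin$ iff $\iota(\m)\reach\ell\fin$. One direction is (S1). The other follows from (S2), since $\ell\fin$ is a deadlock and $\iota$ is injective.

Let $k\ini\reach\m$ in $\pn$. Then $k\ini\reach\iota(\m)$ in $\pn'$, and $b\,\iota(\m)\reach bk\fin$ implies $b\m\reach bk\fin$. Conversely, let $k\ini\reach\m'$ in $\pn'$, and take $\n$ as in (S2). Then $k\ini\reach\n$, and $b\n\reach bk\fin$ implies $b\m'\reach\iota(b\n)\reach bk\fin$. So the nets agree on $k$-soundness up to scaling. Taking $b=1$ shows that they agree on $k$-soundness. \qed
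\end{proof}

Below, we specify $\iota$ only on the places that it changes.

\begin{proof}[of Lemma~\ref{lem:pad}]
Suppose that a transition produces $w\geq2$ tokens in $p$. We let it instead produce one token in each of $w$ fresh places, and give each of these a transition to $p$. This adds only free-choice clusters. With $\iota$ the inclusion, (S1) is clear. For (S2), extend the run by emptying the fresh places. Erasing the fresh transitions then yields a run of the old net to the same marking, as tokens only arrive earlier.

Next, complete each copy of a fragment to a copy of its shape $H$, and set $\post t:=\pre t$ for each added transition $t$. These transitions have no effect, and the old presets are unchanged. So reachability between old markings is unchanged, and the added places are never marked. Since $H$ is connected, each added node is linked to a place of the fragment through added nodes. The arcs along this link exist in both directions. So each added node lies on a path from $\ini$ to $\fin$. \qed
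\end{proof}

\begin{proof}[of Lemma~\ref{lem:star}]
(1) Take an open cover of $H$, and let $X:=A_1+\dots+A_r-D\geq\bm0$. Note that $X[p_j]=0$ and $X[q_j]=1$. Let $u\colon c+x\to\post u$ be a guarded transition. We add a fresh copy of the fragment on the cover, and fresh places $o_1,\dots,o_r$. We set $\iota(x):=X$, apply $\iota$ to all postsets, and replace $x$ and $u$ by
\[
c\to D,\qquad t\colon D\to c,\qquad t_j\colon A_j\to o_j,\qquad o_1+\dots+o_r\to\iota(\post u).
\]
The result is a workflow net. Condition (S1) holds because $D+X=\sum_jA_j$.

For (S2), consider a run from $\iota(\m)$ to $\m'$. Let $\gamma:=\#(c\to D)-\#t$, and let $\xi$ be the number of copies of $X$ that were initially present or have been produced. Let $\nu_j:=\#t_j$ and $\nu:=\max_j\nu_j$. Let $\mu\leq\min_j\nu_j$ count the firings of the last displayed transition. The copy of the fragment holds
\[
\gamma D+\xi X-\sum_j\nu_jA_j=(\gamma-\nu)D+(\xi-\nu)X+\sum_j(\nu-\nu_j)A_j.
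\]
The left-hand side gives $\m'[p_j]=\gamma-\nu_j$ and $\m'[q_j]=\xi-\nu_j$. Hence $\gamma\geq\nu$ and $\xi\geq\nu$. Let $\m''$ be the restriction of $\m'$ to the old places, and let
\[
\n:=\m''+(\gamma-\nu)c+(\xi-\nu)x+(\nu-\mu)\post u.
\]
From $\m'$, fire $t$ exactly $\gamma-\nu$ times, each $t_j$ exactly $\nu-\nu_j$ times, and the last transition $\nu-\mu$ times. This leads to $\iota(\n)$.

We show $\m\reach\n$ by induction on the run. Initially, $\n=\m$. An old transition enabled in $\m'$ is enabled in $\n$, and changes $\n$ by its original effect. A firing of some $t_j$ that increases $\nu$ changes $\n$ by $\Delta(u)$. Since $\gamma,\xi\geq\nu$ still holds afterwards, $u$ was enabled in $\n$. All other steps leave $\n$ unchanged. This proves (S2).

Once all guarded transitions of a star have been replaced, every transition of $\post c$ has preset $c$. So the cluster of $c$ is free-choice.

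\smallskip
(2) Since $H$ is not free-choice, it has two distinct presets $A$ and $A'$ that intersect. If one contains the other, then they form an open cover with $r=1$, and (1) applies. So assume that they are incomparable.

Consider a pure star with centre $c$ and guards $x_1,\dots,x_d$. If $d=1$, then it is free-choice. If $d=2$, then we replace $c$, $x_1$ and $x_2$ everywhere by fresh copies of the nonempty sets $A\cap A'$, $A\setminus A'$ and $A'\setminus A$. This only duplicates places, and it turns the star into a fragment of $H$.

If $d\geq3$, we add places $y,c'$ and a transition $c+y\to c'$. We replace $c$ by $c'$ in the presets of the transitions guarded by $x_2,\dots,x_d$. We set $\iota(x_j):=x_j+y$ for $j\geq2$, and apply $\iota$ to all postsets. The result is a workflow net in which the star has been split into two pure stars, with $2$ and $d-1$ guards. Condition (S1) is clear. For (S2), every $\m'$ reachable from $\iota(\m)$ satisfies
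\[
\m'[y]+\m'[c']=\m'[x_2]+\dots+\m'[x_d].
\]
So we can extend the run until $c'$ is empty, and the marking is then of the form $\iota(\n)$. Erasing the new transition from this run shows that $\m\reach\n$. We conclude by induction on $d$.

In both cases, we perform a number of replacements that is linear in the number of guarded transitions, and all multiplicities stay polynomial. \qed
\end{proof}

\end{document}
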